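\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\swapnumbers
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\fM}{\mathfrak M}
\newcommand{\kk}{\mathbf k}
\newcommand{\eps}{\varepsilon}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\res}{\mathrm{res}}
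\newcommand{\ac}{\mathrm{ac}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\ACVF}{\mathrm{ACVF}}
\newcommand{\RCVF}{\mathrm{RCVF}}
\newcommand{\PCF}{p\mathrm{CF}}
\newcommand{\CODF}{\mathrm{CODF}}
\newcommand{\VDF}{\mathrm{VDF}_{\mathcal{EC}}}
\newcommand{\D}[1]{S^{\mathrm{def}}_{#1}}
\newcommand{\DM}[1]{\fM^{\mathrm{def}}_{#1}}

\title{Strict pro-definability of spaces of definable types and measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C45, Secondary 03C64, 12L12, 12J25}
\keywords{Pro-definability, definable types, Keisler measures, distality, stably embedded models}

\begin{document}

\begin{abstract}
We show that definable Keisler measures are uniformly definable, and form strict pro-definable sets, in o-minimal theories, Presburger arithmetic, $p$-adically closed fields, real closed and algebraically closed valued fields, and several theories of fields with operators. Among the latter are closed ordered differential fields, Scanlon's valued differential fields and the Witt vectors with Frobenius. In all these theories, spaces of definable types are also strict pro-definable, on every imaginary sort.

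These results follow from general criteria. For measures, we characterize strict pro-definability among all NIP theories by a condition which can be checked in a single model. For types, we show that uniform definability implies strictness in distal theories with enough definable types, and we extend Poizat's nfcp criterion from stable theories to NIP theories with a uniformly stably embedded model.
\end{abstract}

\maketitle

\section{Introduction}

The approach of E. Hrushovski and F. Loeser to Berkovich spaces \cite{HL} rests on the fact that generically stable types in $\ACVF$ form a strict pro-definable set. Pro-definability provides coordinates on the space, and strictness allows one to quantify over it. In \cite{CY}, P. Cubides Kovacsics and J. Ye considered the larger space $\D X$ of all definable types on a definable set $X$. They proved that definable types are uniformly definable, and hence that $\D X$ is pro-definable, in o-minimal theories, Presburger arithmetic, $\PCF_d$, $\RCVF$, $\ACVF$ and $\CODF$.

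A definable type is a definable Keisler measure with values in $\{0,1\}$. In this article we extend their theorem to the space $\DM X$ of all definable measures, we make it strict for both spaces, and we enlarge the list of theories.

\begin{theorem*}[Later Theorem \ref{thm:main}] Let $T$ be one of the following:
\begin{enumerate}
\item a complete o-minimal theory;
\item Presburger arithmetic;
\item the theory of a finite extension of $\Q_p$;
\item $\RCVF$;
\item a completion of $\ACVF$;
\item the expansion by a generic derivation of an o-minimal field (for instance $\CODF$), or of a field of characteristic $0$ from $(3)$--$(5)$;
\item Scanlon's theory $\VDF$ of valued differential fields;
\item the theory of the valued field $W(\overline{\mathbb F}_p)[1/p]$ with its Frobenius automorphism.
\end{enumerate}
Then definable measures, and in particular definable types, are uniformly definable in $T^\eq$. Moreover, for every interpretable set $X$:
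\begin{enumerate}[(a)]
\item both $\DM X$ and $\D X$ are strict pro-definable;
\item on the instances of a given formula, every definable measure on $X$ is within $\eps$ of an average of $N$ definable types on $X$, where $N$ depends only on $\eps$ and the formula;
\item every interpretable surjection $X\to Y$ induces a surjection $\D X\to\D Y$.
\end{enumerate}
\end{theorem*}

For measures, uniformity and strictness are meant in the sense of continuous logic. Elementary definitions are given in Section \ref{sec:strict}. In (c) the types are global, so a lift may need new parameters. In this form, (c) answers the question on surjectivity transfer for $\CODF$ raised in \cite{CY}. Item (6) confirms, for the fields concerned, an expectation stated there.

The statement on measures comes from a characterization valid in every NIP theory. We say that a model has \emph{uniform separation} if two definable sets which are separated by an external instance of a formula $\varphi$ are always separated by an internal instance of a formula depending only on $\varphi$.

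\begin{theorem*}[Later Theorem \ref{thm:measures}] For an NIP theory $T$, the following are equivalent:
\begin{enumerate}
\item some (equivalently, every) model of $T$ has uniform separation;
\item definable measures are uniformly definable;
\item $\DM X$ is strict pro-definable for every definable set $X$.
\end{enumerate}
\end{theorem*}

These conditions are strictly stronger than uniform definability of types (Example \ref{ex:tree}). Note that for measures, strictness follows from uniformity. This is false for types: by work of B. Poizat \cite{Poizat}, spaces of definable types in a stable theory are strict pro-definable exactly when the theory is nfcp. For types we prove two criteria. A theory has \emph{enough definable types} if every consistent definable family of formulas is covered by finitely many definable types. \emph{Finite width} is a weakening of nfcp introduced in Section \ref{sec:width}.

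\begin{theorem*}[Later Theorems \ref{thm:distal} and \ref{thm:model}] Let $T$ be NIP.
\begin{enumerate}
\item Suppose $T$ is distal and has enough definable types (for instance, $T$ is weakly o-minimal). If definable types are uniformly definable, then $\D X$ is strict pro-definable for every interpretable set $X$.
\item Suppose all types over some model $M$ are uniformly definable. Then $\D X$ is strict pro-definable for every interpretable set $X$ if and only if all finite products of sorts have finite width in $M$.
\end{enumerate}
\end{theorem*}

Let us compare these results with earlier work. Strictness for types in theories as in (1)--(5) was studied through beautiful pairs by Cubides Kovacsics, M. Hils and Ye \cite{CHY}, who also proved a transfer principle for benign valued fields. Imaginary sorts of $p$-adically closed fields were treated by P. And\'ujar Guerrero and W. Johnson \cite{AJ}. In the cases they cover, our contribution for types is only a new proof. Strictness of smaller spaces of types is proved in \cite{HKR,HH,CVY}, and Poizat's theorem is extended to stable continuous theories in \cite{Jiang}. Among measures, the generically stable ones are known to be approximated by averages of points \cite{HPS}; see \cite{OV} for their relation to measures on Berkovich spaces. To our knowledge, the results on spaces of all definable measures, the general criteria, and strictness of $\D X$ in (6)--(8) are new.

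Several of our tools are borrowed. Transferring a separation property from one uniformly stably embedded model is an idea of S. Rideau and P. Simon \cite{RS}. Our use of $(p,q)$-type arguments follows A. Chernikov and Simon \cite{CS}. The idea of deducing strictness from density of definable types comes from \cite{AJ}, where it is combined with an explicit description of $p$-adic definable types. Other sources are indicated where they are used.

Section \ref{sec:prelim} contains notation and a consequence of the VC-theorem used throughout. Spaces of measures are treated in Section \ref{sec:measures}. The two criteria for types are proved in Sections \ref{sec:enough} and \ref{sec:width}. In Section \ref{sec:applications} we deduce the first theorem and state a remaining question.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Model theoretic background}

Throughout, $T$ is a complete NIP $\cL$-theory with monster model $\cU$. Definable means definable with parameters, and interpretable means definable in $\cU^\eq$. Types and measures are global unless a base is specified. We freely code finitely many formulas in the variables $x$ by a single one. A \emph{$\varphi$-literal} is a formula $\varphi(x,b)$ or $\neg\varphi(x,b)$. A set of formulas is \emph{$k$-consistent} if each of its subsets of size at most $k$ is consistent.

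Distality will be used only through strong honest definitions, in the following form. Its conclusion passes to $T^\eq$ by taking images under quotient maps.

\begin{fact}[{\cite[Theorem 21]{CS}}]\label{fact:distal} If $T$ is distal, then for every $\varphi(x,y)$ there is $\theta(x,w)$ such that, for each finite set $B$, the sort of $x$ is covered by finitely many instances of $\theta$, each of which decides $\varphi(x,b)$ for all $b\in B$.
\end{fact}

\subsection{Definable types}\label{sec:deftypes}

We write $\D X$ for the set of definable types concentrating on $X$. The theory has \emph{uniform definability of types} if for every $\varphi(x,y)$ there is an $\cL$-formula $d\varphi(y,z)$ such that the $\varphi$-definition of every definable type is an instance of $d\varphi$. In this case, put
\[
Z_\varphi(X)=\{c \mid d\varphi(y,c)\text{ is the $\varphi$-definition of some }p\in\D X\}.
\]
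The space $\D X$ is \emph{strict pro-definable} if, in addition, every $Z_\varphi(X)$ is definable. This does not depend on the choice of the formulas $d\varphi$. After passing to canonical parameters, the sets $Z_\varphi(X)$ then form a projective system with surjective transition maps and limit $\D X$. By invariance, the system is defined over any set defining $X$. This is the pro-definable structure of \cite{HL,CY}.

Let $\Delta$ be a finite set of formulas in $x$ and let $k\geqslant 2$. A \emph{$(\Delta,k)$-type over} a model $M$ is a $k$-consistent set of $\Delta$-literals over $M$ which contains every instance or its negation. It contains each $\Delta$-literal over $M$ implied by fewer than $k$ of its members. A \emph{code} for it is a tuple $(c_\varphi)_{\varphi\in\Delta}$ such that it contains $\varphi(x,b)$ exactly when $d\varphi(b,c_\varphi)$ holds. Being the code of a $(\Delta,k)$-type is expressed by an $\cL$-formula. Codes of definable types are exactly the infinite tuples $(c_\varphi)_\varphi$ satisfying all these formulas. We may therefore construct definable types by compactness on their codes.

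\subsection{Measures}

A \emph{measure} on $X$ is a finitely additive probability measure on the definable subsets of $X$. Measures form a compact convex set, and types are the $\{0,1\}$-valued measures. We put $\mu^\varphi(b)=\mu(\varphi(x,b))$ and write $\|\cdot\|$ for the supremum norm. A \emph{step function} is a $[0,1]$-valued function with finite range and definable fibers. A \emph{definable predicate} is a uniform limit of step functions. The measure $\mu$ is \emph{definable} if every $\mu^\varphi$ is a definable predicate.

The VC-theorem states that for all $n$ and $\eps>0$, every large enough $N$ has the following property. Given a set system of VC-dimension at most $n$ on a finite probability space, there are $N$ points whose empirical measure is within $\eps$ of the given measure on every set of the system. By compactness one gets the following (see \cite[Chapters 6 and 7]{Simon}).

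\begin{fact}\label{fact:VC} Fix $\varphi(x,y)$ and $\eps>0$.
\begin{enumerate}
\item For all large enough $N$, every measure $\mu$ has types $p_1,\dots,p_N$ in its support such that $\|\mu^\varphi-\frac1N\sum_i p_i^\varphi\|\leqslant\eps$.
\item There are no measure $\mu$ and infinite sequence $(b_i)$ with $\mu(\varphi(x,b_i)\mathbin\triangle\varphi(x,b_j))\geqslant\eps$ for all $i\neq j$.
\end{enumerate}
\end{fact}

The next lemma is a real-valued form of the duality argument behind the $(p,q)$-theorem \cite{Mat}. It applies, as does its corollary, to formulas with parameters.

\begin{lemma}\label{lem:local} For every $\varphi(x,y)$ and $\eps>0$ there is $k$ with the following property. Let $P$ be a non-empty closed set of types, $B$ a set of $y$-tuples, $F\colon B\to[0,1]$ a function and $\eta\geqslant0$. Suppose that on any $k$ points of $B$, some measure $\lambda$ supported on $P$ satisfies $|\lambda^\varphi-F|\leqslant\eta$. Then some measure $\lambda$ supported on $P$ satisfies $|\lambda^\varphi-F|\leqslant\eta+\eps$ on all of $B$.
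\end{lemma}

\begin{proof} By compactness we may assume $B$ is finite. The restrictions to $B$ of the functions $\lambda^\varphi$ form a compact convex subset of $\R^B$. If the conclusion fails, a separating functional of $\ell^1$-norm one gives a probability measure $\nu$ on $B$ and a function $s\colon B\to\{\pm1\}$ such that
\[
\int s\cdot(\lambda^\varphi-F)\,d\nu>\eta+\eps\quad\text{for all $\lambda$ supported on $P$.}
\]
Consider the sets $\{b\mid \varphi(x,b)\in p\}$ for $p\in P$ and $\{b\mid F(b)>t\}$ for $t\in[0,1]$, each intersected with a fiber of $s$. Their VC-dimension is bounded in terms of $\varphi$. Hence there are $b_1,\dots,b_k$, with $k$ depending only on $\varphi$ and $\eps$, whose empirical measure is within $\eps/4$ of $\nu$ on all of them. Each of $s\lambda^\varphi$ and $sF$ is a difference of two convex combinations of indicator functions of these sets. Thus $\frac1k\sum_i s(b_i)(\lambda^\varphi-F)(b_i)>\eta$ for all $\lambda$, contrary to the hypothesis.
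\end{proof}

\begin{corollary}\label{cor:majority} For every $\varphi(x,y)$ there are $k_\varphi\geqslant2$ and $N_\varphi$ with the following property. Let $X$ be a non-empty definable set and let $\Sigma$ be a set of $\varphi$-literals, any $k_\varphi$ of which have a common solution in $X$. Then there are $N_\varphi$ types on $X$ such that each member of $\Sigma$ belongs to more than half of them.
\end{corollary}

\begin{proof} Let $F(b)$ be $1$ if $\varphi(x,b)\in\Sigma$ and $0$ if $\neg\varphi(x,b)\in\Sigma$. Apply Lemma \ref{lem:local} with $\eta=0$, and then Fact \ref{fact:VC}(1), both with $\eps=1/5$.
\end{proof}

We write $\varphi^\maj(x_1,\dots,x_{N_\varphi};y)$ for the formula saying that $\varphi(x_i,y)$ holds for more than half of the indices $i$.

\section{Spaces of definable measures as strict pro-definable sets}\label{sec:measures}

\subsection{Strict pro-definability}\label{sec:strict}

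We say that \emph{definable measures are uniformly definable} if for all $\varphi(x,y)$ and $\eps>0$ there is a $\emptyset$-definable step function $g(y,z)$ such that every definable measure $\mu$ satisfies $\|\mu^\varphi-g(\cdot,c)\|\leqslant\eps$ for some $c$.

Let $X$ be $A$-definable and put $\fM_\varphi(X)=\{\mu^\varphi\mid\mu\in\DM X\}$. The space $\DM X$ is the projective limit of these sets, and the transition maps are surjective. We call it \emph{strict pro-definable} if, for every $\varphi$:
\begin{enumerate}[(i)]
\item $\fM_\varphi(X)$ is closed under uniform limits;
\item for every $\eps>0$ there are a $\emptyset$-definable step function $g(y,z)$ and an $A$-definable set $D$ such that $\fM_\varphi(X)$ and $\{g(\cdot,c)\mid c\in D\}$ are at Hausdorff distance at most $\eps$.
\end{enumerate}

\begin{remark} If one replaces measures by types and takes $\eps<1/2$, these become the notions of Section \ref{sec:deftypes}. In the terminology of continuous logic \cite{BU}, uniform definability places $\fM_\varphi(X)$ in a sort of canonical parameters. Conditions (i) and (ii) make it a closed subset with definable distance function, that is, a definable set.
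\end{remark}

\subsection{Existence of definable measures}

The following proof adapts H. J. Keisler's construction of smooth extensions \cite{Keisler}. Hrushovski and A. Pillay used the same method to obtain definable invariant measures on groups \cite[Section 5]{HP}.

\begin{lemma}\label{lem:extension} Let $X$ and $B$ be definable sets, $F$ a definable predicate and $\eta\geqslant0$. Let $\mathcal K$ be the set of measures $\lambda$ on $X$ such that $|\lambda^\varphi-F|\leqslant\eta$ on $B$. If $\mathcal K$ is non-empty, then it contains a definable measure.
\end{lemma}

\begin{proof} The set $\mathcal K$ is compact and convex. Let $M_0$ be a small model over which $X$, $B$ and $F$ are defined. We first find a small model $M\supseteq M_0$ and $\nu\in\mathcal K$ such that no other element of $\mathcal K$ agrees with $\nu$ over $M$.

Suppose there is no such pair. We build an increasing chain of small models $M_\alpha$ and measures $\nu_\alpha\in\mathcal K$, for $\alpha\leqslant|T|^+$, such that $\nu_\alpha$ agrees with $\nu_\beta$ over $M_\beta$ whenever $\beta<\alpha$. Limit stages are handled by compactness of $\mathcal K$. Given $\nu_\alpha$, choose $\nu'\in\mathcal K$ which agrees with it over $M_\alpha$ but differs from it on some formula $\psi_\alpha(x,e_\alpha)$ by at least $2\eps_\alpha$, where $\eps_\alpha>0$ is rational. Put $\nu_{\alpha+1}=(\nu_\alpha+\nu')/2$ and let $M_{\alpha+1}$ contain $e_\alpha$. For every $\cL(M_\alpha)$-formula $\theta(x)$, the triangle inequality gives
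\[
\nu_{\alpha+1}(\psi_\alpha(x,e_\alpha)\mathbin\triangle\theta(x))\geqslant\eps_\alpha .
\]
Infinitely many of the pairs $(\psi_\alpha,\eps_\alpha)$ coincide, so the last measure contradicts Fact \ref{fact:VC}(2).

Let us show that $\nu$ is definable. Fix $\psi(x,w)$, a tuple $e$ and $\eps>0$. By uniqueness and compactness, there are $\cL(M)$-formulas $\theta_1,\dots,\theta_m$, points $b_1,\dots,b_n\in B$ and $\gamma>0$ such that every measure $\lambda$ on $X$ with
\begin{equation}\label{eq:constraints}\tag{E1}
\lambda(\theta_j)=\nu(\theta_j)\quad\text{and}\quad|\lambda^\varphi(b_i)-F(b_i)|\leqslant\eta+\gamma\quad\text{for all }i,j
\end{equation}
satisfies $|\lambda^\psi(e)-\nu^\psi(e)|<\eps$. Choose $M$-definable sets $B_i\subseteq B$ containing $b_i$ on which $F$ varies by at most $\gamma$. Let $\chi(w)\in\tp(e/M)$ say that there are $b_i'\in B_i$ such that a Boolean combination of the formulas $\theta_j(x),\varphi(x,b_i'),\psi(x,w)$ meets $X$ exactly when the corresponding combination for $(b_i)$ and $e$ does.

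Suppose $\chi(e')$ holds. Transport $\nu$ along the resulting isomorphism of finite Boolean algebras, and extend it to a measure $\lambda$ on $X$. Then $\lambda$ satisfies \eqref{eq:constraints} and $\lambda^\psi(e)=\nu^\psi(e')$. Hence $|\nu^\psi(e')-\nu^\psi(e)|<\eps$. As $e$ varies, finitely many such formulas $\chi$ cover the sort of $w$. So $\nu^\psi$ is within $\eps$ of a step function.
\end{proof}

\subsection{Uniform separation}

For definable sets $B_0$ and $B_1$, put
\[
\Sigma_\varphi(B_0,B_1)=\{\neg\varphi(x,b)\mid b\in B_0\}\cup\{\varphi(x,b)\mid b\in B_1\}.
\]
A set \emph{separates} $(B_0,B_1)$ if it contains $B_1$ and is disjoint from $B_0$. A model $M$ has \emph{uniform separation} if for every $\varphi(x,y)$ there is an $\cL$-formula $\psi(y,z)$ such that, whenever $B_0,B_1$ are $M$-definable and $\Sigma_\varphi(B_0,B_1)$ is consistent, some instance of $\psi$ separates $(B_0,B_1)$.

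\begin{theorem}\label{thm:measures} The following are equivalent:
\begin{enumerate}
\item some model of $T$ has uniform separation;
\item $\cU$ has uniform separation;
\item definable measures are uniformly definable;
\item $\DM X$ is strict pro-definable for every definable set $X$.
\end{enumerate}
These conditions pass to $T^\eq$, and they imply uniform definability of types.
\end{theorem}

\begin{proof} The implications $(2)\Rightarrow(1)$ and $(4)\Rightarrow(3)$ are immediate.

$(1)\Rightarrow(2)$: Let $\psi$ witness uniform separation for $\varphi^\maj$ in $M$. If $\Sigma_\varphi(B_0,B_1)$ is $k_\varphi$-consistent, then $\Sigma_{\varphi^\maj}(B_0,B_1)$ is consistent by Corollary \ref{cor:majority}. So whenever $B_0,B_1$ are $M$-definable and $\Sigma_\varphi(B_0,B_1)$ is $k_\varphi$-consistent, an instance of $\psi$ separates them. For $(B_0,B_1)$ ranging over a given $\emptyset$-definable family, this statement is a first order sentence. It therefore holds in $\cU$, and $\psi$ witnesses (2) for $\varphi$.

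$(2)\Rightarrow(3)$: Take $N\geqslant1/\eps$ as in Fact \ref{fact:VC}(1). For $1\leqslant j\leqslant N$, let $\varphi_j(x_1,\dots,x_N;y)$ say that at least $j$ of the formulas $\varphi(x_i,y)$ hold, and let $\psi_j(y,z_j)$ witness (2) for $\varphi_j$. Put
\[
g(y,z)=\tfrac1N\,|\{j\mid\psi_j(y,z_j)\}|.
\]
Given a definable measure $\mu$, choose a step function $G$ with $\|G-\mu^\varphi\|\leqslant\eps$. There are $N$ types whose average is within $2\eps$ of $G$. Any joint extension of them contains $\Sigma_{\varphi_j}(B_0^j,B_1^j)$, where
\[
B_0^j=\{b\mid G(b)<j/N-2\eps\},\qquad B_1^j=\{b\mid G(b)\geqslant j/N+2\eps\}.
\]
Let $\psi_j(y,c_j)$ separate $(B_0^j,B_1^j)$. Then $\|g(\cdot,c)-G\|\leqslant2\eps+1/N$, so $\|g(\cdot,c)-\mu^\varphi\|\leqslant4\eps$.

$(3)\Rightarrow(2)$: Take $g$ as in (3) for $\eps=1/3$. If $\Sigma_\varphi(B_0,B_1)$ is consistent, Lemma \ref{lem:extension} gives a definable measure $\mu$ with $\mu^\varphi=i$ on $B_i$. So an instance of the formula $g(y,z)>1/2$ separates $(B_0,B_1)$.

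$(3)\Rightarrow(4)$: Let $X$ be $A$-definable and non-empty. If $\mu_n\in\DM X$ and $\mu_n^\varphi$ converges uniformly to $F$, then any cluster point $\lambda$ of $(\mu_n)$ has $\lambda^\varphi=F$. By Lemma \ref{lem:extension}, $F\in\fM_\varphi(X)$. This proves (i).

For (ii), take $g$ as in (3) and $k$ as in Lemma \ref{lem:local}. Let $D$ be the set of $c$ such that, for all $b_1,\dots,b_k$, some measure $\lambda$ on $X$ satisfies $|\lambda^\varphi(b_i)-g(b_i,c)|\leqslant\eps$ for all $i$. The existence of $\lambda$ depends only on the values $g(b_i,c)$ and on which Boolean combinations of the $\varphi(x,b_i)$ meet $X$. Hence $D$ is $A$-definable. By (3), each element of $\fM_\varphi(X)$ is within $\eps$ of some $g(\cdot,c)$, and then $c\in D$. Conversely, let $c\in D$. Lemma \ref{lem:local} gives a measure $\lambda$ on $X$ with $\|\lambda^\varphi-g(\cdot,c)\|\leqslant2\eps$, and by Lemma \ref{lem:extension} we may take it definable.

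Finally, (2) passes to $T^\eq$: pull $\varphi$, $B_0$ and $B_1$ back to the real sorts, and take the image of a separating set. Applying (2) to complementary sets gives uniform definability of types.
\end{proof}

The last implication cannot be reversed, even if all spaces $\D X$ are strict pro-definable.

\begin{example}\label{ex:tree} Let $M$ be the tree of pairs of finite binary words of equal length, ordered by simultaneous extension. Let $R(x,y)$ say that the first word of $x$ extends the first word of $y$. Fix distinct $\beta_n\in2^\omega$ for $n<\omega$, and let $P_n(x)$ say that the first word of $x$ is an initial segment of $\beta_n$. Identifying $M$ with the set of balls of $\Z_2^2$, we see that $(M,\leqslant,R,(P_n)_n)$ is interpretable with parameters in $\Q_2$. It is therefore NIP.

Automorphisms of the binary tree act on $M$ through the second word, so no infinite branch of $M$ is definable. Hence every non-empty definable chain has a maximum, in $M$ and thus in $\cU$. If $p$ is a definable $1$-type, the chain $\{b\mid (b\leqslant x)\in p\}$ has a maximum $b_0$. Every element strictly above $b_0$ lies above one of its four successors, so $p$ contains $x=b_0$. Thus all definable types are realized, and $\D X=X$ for every definable $X$.

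On the other hand, $\Sigma_R(\neg P_n,P_n)$ is consistent for each $n$. If a formula $\psi$ does not mention $P_n$, then no instance of $\psi$ over $M$ defines $P_n$. Indeed, exchanging the two subtrees above a high enough node of $\beta_n$, in the first word, preserves the instance and moves $P_n$. So uniform separation fails.
\end{example}

\section{Enough definable types and distality}\label{sec:enough}

\subsection{Approximating measures by types}

We say that $T$ has \emph{enough definable types} if, whenever $D$ is definable and $\{\varphi(x,b)\mid b\in D\}$ is consistent, this family is \emph{covered} by finitely many definable types, that is, each of its members belongs to one of them. The property passes to $T^\eq$, by pulling back formulas and pushing forward types.

\begin{remark}\label{rem:enough}\
\begin{enumerate}[leftmargin=*]
\item Suppose that every formula which does not fork over a model $M$ lies in an $M$-definable type. Then $T$ has enough definable types. Indeed, let $D$ be $M$-definable. The members of the family do not divide over $M$, so they do not fork over $M$ by \cite{CK}. Thus the $\varphi$-definitions of $M$-definable types cover $D$, and finitely many suffice by compactness.
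\item P. Simon and S. Starchenko \cite[Theorem 5]{SS} proved that the hypothesis of (1) holds in any dp-minimal theory in which every consistent formula in one variable over a set $A$ lies in an $A$-definable type over $A$. This includes weakly o-minimal theories and dp-minimal theories with definable Skolem functions.
\item If $T$ has enough definable types, then every $k_\varphi$-consistent definable family of instances of $\varphi$ is covered by finitely many definable types. To see this, cover the corresponding family for $\varphi^\maj$, which is consistent, and take the coordinates of the types obtained.
\end{enumerate}
\end{remark}

\begin{theorem}\label{thm:hull} Suppose $T$ has enough definable types. For all $\varphi$ and $\eps>0$ there is $N$ such that, for every definable $X$ and $\mu\in\DM X$, there are $p_1,\dots,p_N\in\D X$ with
\[
\Big\|\mu^\varphi-\frac1N\sum_ip_i^\varphi\Big\|\leqslant\eps .
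\]
In particular, the conditions of Theorem \ref{thm:measures} are equivalent to uniform definability of types.
\end{theorem}

\begin{proof} It suffices to obtain the bound $5\eps$. Take $N$ as in Fact \ref{fact:VC}(1), $k$ as in Lemma \ref{lem:local}, and a step function $G$ within $\eps$ of $\mu^\varphi$. Let $\theta(x_1,\dots,x_N;y_1,\dots,y_k)$ say that all $x_i$ lie in $X$ and that, for each $j$, the proportion of indices $i$ with $\varphi(x_i,y_j)$ is within $2\eps$ of $G(y_j)$. By Fact \ref{fact:VC}(1), the family of all instances of $\theta$ is consistent. So it is covered by finitely many definable types on $X^N$. Let $P\subseteq\D X$ be the finite set of their coordinates.

Lemma \ref{lem:local} applies to $P$ with $F=G$ and $\eta=2\eps$. It gives a measure $\lambda$ supported on $P$ with $\|\lambda^\varphi-\mu^\varphi\|\leqslant4\eps$. We conclude by applying Fact \ref{fact:VC}(1) to $\lambda$.
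\end{proof}

\subsection{Strictness in distal theories}

The next lemma gives a finitary sufficient condition for a set of literals to extend to a definable type. The formulas in it may have parameters.

\begin{lemma}\label{lem:certificate} Suppose $T$ has enough definable types. For all $\varphi(x,y)$ and $\theta(x,w)$ there is $m$ with the following property. Let $\Sigma$ be a set of $\varphi$-literals and $E$ a non-empty definable set such that
\begin{enumerate}[(a)]
\item any $m$ members of $\Sigma$ are implied by a single formula $\theta(x,e)$ with $e\in E$;
\item $\{\theta(x,e)\mid e\in E\}$ is $m$-consistent.
\end{enumerate}
Then some definable type contains $\Sigma$ and an instance of $\theta$.
\end{lemma}

\begin{proof} For a $\varphi$-literal $\sigma$, consider the formula $(\forall x)(\theta(x,w)\to\sigma(x))$. These formulas in $w$ are instances of a single formula $\rho$. Put $N=N_\rho$ and $\Theta(x,\bar w)=\bigwedge_{i\leqslant N}\theta(x,w_i)$, and let $m=\max(k_\rho,Nk_\Theta)$.

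By (a) and Corollary \ref{cor:majority}, the instances of $\rho$ attached to $\Sigma$ are covered by $N$ types on $E$. Hence every finite subset of $\Sigma$ is implied by some $\Theta(x,\bar e)$ with $\bar e\in E^N$. By (b) and Remark \ref{rem:enough}(3), the family $\{\Theta(x,\bar e)\mid\bar e\in E^N\}$ is covered by definable types $p_1,\dots,p_l$. We may assume each of them contains a member of the family. Every finite subset of $\Sigma$ is then contained in some $p_j$. As there are only finitely many $p_j$, one of them contains $\Sigma$.
\end{proof}

\begin{theorem}\label{thm:distal} Suppose $T$ is distal, has enough definable types and has uniform definability of types. Then $\D X$ is strict pro-definable for every interpretable $X$, and every interpretable surjection $f\colon X\to Y$ induces a surjection $\D X\to\D Y$.
\end{theorem}

\begin{proof} By Theorems \ref{thm:hull} and \ref{thm:measures}, $T^\eq$ has uniform definability of types. So we may work in $T^\eq$. Given $\varphi$, take $\theta$ as in Fact \ref{fact:distal}. Let $m$ be given by Lemma \ref{lem:certificate} for $\varphi$ and $\theta'(x,w)=(x\in X\wedge\theta(x,w))$. Let $\Sigma_c$ be the complete set of $\varphi$-literals determined by $d\varphi(y,c)$.

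We claim that $c\in Z_\varphi(X)$ if and only if there is $c'$ such that $E=d\theta(\cU,c')$ is non-empty and satisfies (a) and (b) for $\Sigma_c$ and $\theta'$. This is a first order condition on $c$, so the claim gives strictness. The condition is sufficient by Lemma \ref{lem:certificate}. Conversely, suppose $\Sigma_c\subseteq p\in\D X$, and take $E=\{e\mid\theta(x,e)\in p\}$. Then (b) is clear, and (a) follows from Fact \ref{fact:distal}.

Now let $p(u)\in\D Y$. Given $\varphi(u,y)$, take $\theta(u,w)$ as in Fact \ref{fact:distal}, and put $E=\{e\mid\theta(u,e)\in p\}$. Apply Lemma \ref{lem:certificate} to the pullbacks under $f$ of $\varphi$, of $\theta$ and of the $\varphi$-literals of $p$. Condition (b) holds because $f$ is surjective. We obtain $q\in\D X$ such that $f_*q$ and $p$ agree on $\varphi$. This agreement is a first order condition on the code of $q$. By compactness, one $q$ works for all $\varphi$.
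\end{proof}

Since weakly o-minimal theories are distal \cite[Chapter 9]{Simon}, Remark \ref{rem:enough} gives the following.

\begin{corollary} Let $T$ be weakly o-minimal, or distal and dp-minimal with definable Skolem functions. If $T$ has uniform definability of types, then $\D X$ and $\DM X$ are strict pro-definable for every interpretable set $X$. \qed
\end{corollary}

\section{Stably embedded models and finite width}\label{sec:width}

A model $M$ is \emph{uniformly stably embedded} if for every $\varphi(x,y)$ there is $\psi(y,z)$ such that every type in $S_x(M)$ has a $\varphi$-definition which is an instance of $\psi$ over $M$. This property passes to $M^\eq$.

Let $S$ be a finite product of sorts, possibly imaginary, with variable $x$. We say that $S$ has \emph{finite width in $M$} if for every $\varphi(x,y)$ there are a finite set $\Delta\ni\varphi$ and $k$ such that the $\varphi$-literals of any $(\Delta,k)$-type over $M$ form a consistent set. In an nfcp theory one may take $\Delta=\{\varphi\}$. The auxiliary formulas are what distinguishes finite width from nfcp, and from the definable nfcp of \cite{CS}.

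\subsection{Lifting $(\Delta,k)$-types}

The exchange argument below is the one used by X. Chen, Y. Cheng and B. Tang to bound teaching dimensions \cite{CCT}. It was introduced into model theory in \cite{BKS}.

\begin{lemma}\label{lem:lift} Fix $(\Delta,k)$ and a $\emptyset$-definable family of surjections. There is a finite set $\Delta'$ with the following property. Let $M$ be a model, $f\colon X\to Y$ a member of the family with parameters in $M$, and $s$ a $(\Delta',3)$-type over $M$ containing $Y$. Then there is a $(\Delta,k)$-type $t$ over $M$ such that $s$ contains $f(X\cap\alpha)$ for every conjunction $\alpha$ of at most $k$ members of $t$.
\end{lemma}

\begin{proof} By NIP there is $n$ such that no $n+1$ instances of $\Delta$ have all their Boolean combinations consistent. Put $m_i=i2^i$, $l=m_1+\dots+m_n$ and $L=2l+k+n+1$. Let $\Delta'$ consist of the formulas defining the sets $f(X\cap\alpha)$, where $\alpha$ is a set of at most $L$ $\Delta$-literals, identified with its conjunction. Call $\alpha$ \emph{large} if $s$ contains $f(X\cap\alpha)$. All sets of literals tested below have size at most $L$.

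The empty set is large, subsets of large sets are large, and large sets are consistent. If $\alpha$ is large and $\sigma$ is a literal, then $\alpha\cup\{\sigma\}$ or $\alpha\cup\{\neg\sigma\}$ is large. By compactness, it suffices to choose signs on a given finite set $B$ of instances so that any $k$ chosen literals form a large set. From now on, all literals are taken on $B$.

Say that a large set $\alpha$ \emph{forces} $\sigma$ if $\alpha\cup\{\neg\sigma\}$ is not large. A large set forces its members. A large superset of $\alpha$ remains large after adding literals forced by $\alpha$. It follows that if $\alpha'$ forces every member of $\alpha$, then it forces everything that $\alpha$ forces. Say that $C\subseteq B$ is \emph{free over} $\alpha$ if $\alpha\cup\tau$ is large for each of the $2^{|C|}$ choices $\tau$ of signs on $C$. No set of size $n+1$ is free over $\emptyset$.

Suppose $\beta$ is large and no set of size $i+1$ is free over $\beta$, where $i\geqslant1$. Among the sets $\alpha$ of size at most $m_i$ with $\beta\cup\alpha$ large, choose one for which $\beta\cup\alpha$ forces the most literals. We claim that no set of size $i$ is free over $\beta\cup\alpha$.

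Suppose $C$ is such a set. No literal on $C$ is forced by $\beta\cup\alpha$. Thus $|\alpha|=m_i$, since otherwise we could add one to $\alpha$. Let $\sigma\in\alpha$. The set obtained by adding the instance underlying $\sigma$ to $C$ is not free over $\beta$, whereas every $\beta\cup\tau\cup\{\sigma\}$ is large. So $\beta\cup\tau$ forces $\sigma$ for some choice $\tau$ of signs on $C$. By the pigeonhole principle, one $\tau$ works for $i$ members of $\alpha$. Let $\alpha'$ be obtained from $\alpha$ by replacing these members by $\tau$. Then $\beta\cup\alpha'$ is large, being contained in $\beta\cup\alpha\cup\tau$. It forces everything that $\beta\cup\alpha$ forces, as well as the members of $\tau$. This contradicts the choice of $\alpha$.

Applying the claim for $i=n,\dots,1$, we obtain a large set of size at most $l$ over which no singleton is free. It forces exactly one sign on each element of $B$, and any $k$ forced literals form a large set.
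\end{proof}

\subsection{A criterion for strictness}

\begin{theorem}\label{thm:model} Suppose $T$ has a uniformly stably embedded model $M$.
\begin{enumerate}
\item $T$ satisfies the conditions of Theorem \ref{thm:measures} and has enough definable types.
\item Every interpretable surjection $X\to Y$ induces a surjection $\D X\to\D Y$.
\item For a finite product $S$ of sorts of $T^\eq$, the space $\D S$ is strict pro-definable if and only if $S$ has finite width in $M$. If this holds for all finite products of real sorts, then $\D X$ is strict pro-definable for every interpretable $X$.
\end{enumerate}
\end{theorem}

\begin{proof} We work in $T^\eq$. Uniform definitions of types over $M$ witness uniform separation in $M$, so the conditions of Theorem \ref{thm:measures} hold. Let $d\varphi$ be a formula uniformly defining the $\varphi^\maj$-types over $M$. By the proof of $(1)\Rightarrow(2)$ in that theorem, $d\varphi$ is a uniform definition for $\varphi$. We use these formulas to form codes. By Corollary \ref{cor:majority}:
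\begin{equation}\label{eq:codes}\tag{E2}
\text{if $k\geqslant k_\varphi$ for all $\varphi\in\Delta$, then every $(\Delta,k)$-type over $M$ has a code in $M$.}
\end{equation}
We only consider pairs $(\Delta,k)$ satisfying this inequality.

(1) Fix $\varphi\in\Delta$, $k$, and a $\emptyset$-definable family $(D_e)_e$. Consider the sentence saying that whenever $\{\varphi(x,b)\mid b\in D_e\}$ is $k_\varphi$-consistent, it is covered by $N_\varphi$ coded $(\Delta,k)$-types. It holds in $M$ by Corollary \ref{cor:majority} and \eqref{eq:codes}, and hence in $\cU$. Since $N_\varphi$ does not depend on $(\Delta,k)$, compactness gives a cover by $N_\varphi$ definable types.

(2) Place the surjection in a $\emptyset$-definable family of surjections $f_e\colon X_e\to Y_e$. Fix a formula $\varphi(u,y)$, with $u$ the variable of $Y$. Let $(\Delta,k)$ be such that $\Delta$ contains the formulas defining $X_e$ and $f_e^{-1}(\varphi(u,b))$. Take $\Delta'$ as in Lemma \ref{lem:lift}, enlarged to contain $\varphi$. Consider the sentence saying that, for every $e$ and every coded $(\Delta',3)$-type $s$ containing $Y_e$, there is a coded $(\Delta,k)$-type containing $X_e$ whose image under $f_e$ agrees with $s$ on $\varphi$. It holds in $M$ by Lemma \ref{lem:lift} and \eqref{eq:codes}, and hence in $\cU$. Apply these sentences to a given $p\in\D Y$. Compactness yields the code of a lift of $p$.

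(3) Fix $\varphi$. For $\Delta\ni\varphi$, let $Z^{\Delta,k}$ be the $\emptyset$-definable set of $\varphi$-coordinates of codes of $(\Delta,k)$-types. By compactness, $Z_\varphi(S)$ is the directed intersection of these sets.

Suppose $(\Delta,k)$ witnesses finite width for $\varphi$, and let $c\in Z^{\Delta,k}(M)$. The $\varphi$-literals over $M$ determined by $c$ extend to a type over $M$, which is definable. So $c\in Z_\varphi(S)$. Thus, for every $(\Delta',k')$, the inclusion $Z^{\Delta,k}\subseteq Z^{\Delta',k'}$ holds in $M$, and hence in $\cU$. Therefore $Z_\varphi(S)=Z^{\Delta,k}$ is definable.

Conversely, if $Z_\varphi(S)$ is definable, it equals some $Z^{\Delta,k}$ by compactness. By \eqref{eq:codes}, the $\varphi$-literals of any $(\Delta,k)$-type over $M$ then lie in a definable type. So they are consistent.

For the last assertion, strictness passes to definable subsets, as one sees by coding $\varphi$ together with a formula defining the subset. It passes to quotients by (2).
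\end{proof}

\begin{remark}\label{rem:stable} In a stable theory every model is uniformly stably embedded, and all spaces $\D X$ are strict pro-definable if and only if the theory is nfcp (\cite{Poizat}, see also \cite[Section 7]{HKR}). So finite width of all finite products of sorts is equivalent to nfcp in the stable case. At the other extreme, by Theorem \ref{thm:distal} it holds in every uniformly stably embedded model of a distal theory.
\end{remark}

\subsection{Valued fields with operators}

Let $M$ be an expansion of a valued field $(K,v)$ with valuation ring $\cO$, residue field $\kk$ and value group $\Gamma$. An \emph{auxiliary sort} is a finite product of copies of $\kk$ and $\Gamma\cup\{\infty\}$. A \emph{leading term map} is a $\emptyset$-definable map $\rho$ from $K$ to an auxiliary sort whose non-empty fibers are the orbits of a multiplicative group $U$, where $U$ is $\cO^\times$ or $1+\mathfrak a$ for a proper ideal $\mathfrak a$ of $\cO$.

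\begin{proposition}\label{prop:valued} Suppose $K$ is spherically complete and every formula $\varphi(x,y)$ in field variables is equivalent to one of the form
\[
\chi\big(\rho(F_1(x,y)),\dots,\rho(F_r(x,y))\big),\qquad F_j(x,y)=\sum_{i=1}^m g_{ij}(y)f_i(x),
\]
where $\chi$ is a formula, $\rho$ is a leading term map, and the $f_i$ and $g_{ij}$ are $\emptyset$-definable.
\begin{enumerate}
\item If all types over $M$ on auxiliary sorts are uniformly definable, then $M$ is uniformly stably embedded.
\item If all auxiliary sorts have finite width in $M$, then so does every power of $K$.
\end{enumerate}
\end{proposition}

\begin{proof} Fix $\varphi$ and let $s$ be a $(\Delta,k)$-type over $M$. We take $\Delta$ to contain the finitely many formulas whose instances occur below, and $k$ larger than the number of premises in each deduction. Both depend only on $\varphi$.

For $u,u'\in K^m$, write $u\preceq u'$ if $s$ contains $v(u\cdot f(x))\leqslant v(u'\cdot f(x))$, where $f=(f_1,\dots,f_m)$. This is a total preorder preserved by scalar multiplication, and each set $\{u'\mid u\preceq u'\}$ is an $\cO$-submodule. The usual construction of valuation bases gives a basis $u_1,\dots,u_m$ of $K^m$ such that
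\begin{equation}\label{eq:basis}\tag{E3}
\textstyle\sum_ic_iu_i\preceq c_ju_j\quad\text{for all }c\in K^m\text{ and all }j.
\end{equation}
Indeed, suppose $u_1,\dots,u_n$ have this property. Let $V$ be their span and let $u\notin V$. For $w\in V$, the sets
\[
\{w'\in V\mid u-w\preceq u-w'\}=w+\{z\in V\mid u-w\preceq z\}
\]
form a chain. In the basis $u_1,\dots,u_n$, each is a product of cosets of $\cO$-submodules of $K$. By spherical completeness they have a common point $w_0$. Put $u_{n+1}=u-w_0$. For $c\in K$ and $z\in V$ we get $cu_{n+1}+z\preceq cu_{n+1}$, and hence $cu_{n+1}+z\preceq z$, as required.

Put $P_i=u_i\cdot f$. For each $i,j$, choose $t_{ij}\in K^\times$ such that $s$ contains $v(t_{ij}P_i)=v(P_j)$ if this is possible, and put $t_{ij}=1$ otherwise. For $c\in K^m$, let $J_c(x)$ be the formula
\[
v\Big(\sum_ic_iP_i\Big)=\min_iv(c_iP_i)\ \wedge\ \bigwedge_{i,j}\big(v(c_iP_i)=v(c_jP_j)\neq\infty\to v(t_{ij}P_i)=v(P_j)\big).
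\]
It belongs to $s$, by \eqref{eq:basis} and the choice of the $t_{ij}$. Define a map to an auxiliary sort by
\[
h(x)=\big((\rho(P_i(x)))_i,\ (\res(t_{ij}P_i(x)/P_j(x)))_{i,j}\big),
\]
where undefined residues are set to $0$.

We claim that if $J_c(a)$ holds and $h(a')=h(a)$, then $\rho(\sum_ic_iP_i)$ takes the same value at $a$ and $a'$. Each $P_i$ has the same valuation at both points. The claim is clear if all terms $c_iP_i(a)$ vanish. Otherwise, choose $j$ with $v(c_jP_j(a))$ minimal. The residue of each $c_iP_i/c_jP_j$ is the same at $a$ and $a'$: it is $0$ unless $v(c_iP_i(a))$ is also minimal, and in that case it is determined by $\res(t_{ij}P_i/P_j)$. The sum of these residues is non-zero by $J_c(a)$. So the two values of $\sum_ic_iP_i$ have the same valuation, which settles the case $U=\cO^\times$. If $U=1+\mathfrak a$, their difference lies in $\mathfrak a\,c_jP_j(a)=\mathfrak a\sum_ic_iP_i(a)$. This proves the claim.

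For a $\varphi$-literal $\sigma$ over $M$, let $\sigma^*(w)$ say that the fiber $h^{-1}(w)$ is non-empty and all its points satisfy $\sigma$. These are instances of one formula $\xi$, which depends only on $\varphi$. For $b$ in $M$, each $F_j(x,b)$ is a $K$-linear combination of the $P_i$. So the claim shows that
\[
\sigma\in s\quad\Longrightarrow\quad\sigma^*(h(x))\in s .
\]

If $s$ is the restriction of a type $p$ over $M$, it follows that $\sigma\in p$ if and only if $\sigma^*\in h_*p$. This proves (1). For (2), let $(\Delta_0,k_0)$ witness finite width for $\xi$. Require also that $k\geqslant k_0$ and that $\Delta$ contain the pullbacks of $\Delta_0$ along the family of maps $h$. The $\Delta_0$-literals $\tau$ with $\tau(h(x))\in s$ then form a $(\Delta_0,k_0)$-type. So the formulas $\sigma^*$ with $\sigma\in s$ are consistent, and hence so are the $\varphi$-literals of $s$.
\end{proof}

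\section{Strictness in the classical theories}\label{sec:applications}

\subsection{Generic derivations}

Let $T_0$ be a complete $\cL_0$-theory which is either an o-minimal expansion of the theory of real closed fields, or one of $\PCF_d$, $\RCVF$ and the completions of $\ACVF$ of characteristic $0$. We write $T_0^\partial$ for its expansion by a generic derivation, as studied by A. Fornasiero and E. Kaplan \cite{FK} in the o-minimal case, and by Cubides Kovacsics and F. Point \cite{CP} in the valued case. Put $\nabla x=(x,\partial x,\dots,\partial^nx)$, for a suitable $n$.

\begin{fact}[\cite{FK,CP}]\label{fact:generic}\
\begin{enumerate}
\item In $T_0^\partial$, every formula in $x$ is equivalent to an $\cL_0$-formula in $\nabla x$, and every definable open set is $\cL_0$-definable. The theory is NIP, and it is distal if $T_0$ is.
\item In the valued case, a model $K$ of $T_0$ with a derivation is a model of $T_0^\partial$ as soon as every $\cL_0(K)$-definable $Y\subseteq K^{n+1}$ whose projection to the first $n\geqslant1$ coordinates has non-empty interior contains a point $\nabla a$.
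\item In the o-minimal case, $T_0^\partial$ is, after Morleyizing $T_0$, the model completion of the theory of $T_0$-derivations, that is, derivations obeying the chain rule for $\emptyset$-definable $C^1$ functions. A $T_0$-derivation on $M$ extends uniquely to an elementary extension with arbitrarily prescribed values on a $\dcl_{\cL_0}$-basis. For each $\cL_0(M)$-definable function $H$ there is an $\cL_0(M)$-definable function $H^{[\partial]}$ such that
\[
\partial H(w)=H^{[\partial]}(w)+J_H(w)\,\partial w
\]
for all tuples $w$ in such extensions which are $\dcl_{\cL_0}$-independent over $M$. Here $J_H$ is the Jacobian.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:genval} In the valued case, every uncountable model $K$ of $T_0$ expands to a model of $T_0^\partial$.
\end{lemma}

\begin{proof} Enumerate the sets in Fact \ref{fact:generic}(2) as $(Y_\alpha)_{\alpha<|K|}$. We build a chain of derivations $K_\alpha\to K$ on subfields of cardinality at most $|\alpha|+\aleph_0$, taking unions at limit stages. Non-empty open sets have cardinality $|K|$. So there is $(a_0,\dots,a_n)\in Y_\alpha$ with $a_0,\dots,a_{n-1}$ algebraically independent over $K_\alpha$. Extend the derivation to $K_{\alpha+1}=K_\alpha(a_0,\dots,a_{n-1})$ by $\partial a_i=a_{i+1}$. At the end, extend it arbitrarily to $K$.
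\end{proof}

An o-minimal theory need not have a uniformly stably embedded model, so in that case we argue directly.

\begin{lemma}\label{lem:genomin} If $T_0$ is o-minimal, then $T_0^\partial$ has uniform definability of types and enough definable types.
\end{lemma}

\begin{proof} Let $\tp(a/M)$ be definable. The cut in $M$ of any element of $\dcl_{\cL_0}(M,\nabla a)$ is definable, and hence $\cL_0$-definable by Fact \ref{fact:generic}(1). By the Marker--Steinhorn theorem \cite{MS}, the $\cL_0$-type of $\nabla a$ over $M$ is definable in $T_0$. Uniform definability of types in $T_0$ \cite{CY} gives the first assertion.

Now let $\{\varphi(\nabla x,\nabla b)\mid b\in D\}$ be consistent, where $\varphi$ is an $\cL_0$-formula. Realize it by a tuple $a$ in an extension of $\cU$; we may assume $a$ is not in $\cU$. Let $u$ be a $\dcl_{\cL_0}$-basis of $\nabla a$ over $\cU$, and write $\nabla a=F(u)$ with $F=(F_0,\dots,F_n)$ an $\cL_0(\cU)$-definable map. By Fact \ref{fact:generic}(3) and definable choice, there is an $\cL_0(\cU)$-definable map $G$ such that
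\begin{equation}\label{eq:ode}\tag{E4}
F_i^{[\partial]}+J_{F_i}G=F_{i+1}\qquad(i<n)
\end{equation}
holds at $u$, and hence on an open $\cL_0(\cU)$-definable set $W$ containing $u$. Let $M$ be a small model over which these data and $D$ are defined. Let $O_e$ be the interior of $\{w\in W\mid\varphi(F(w),e)\}$. As $u$ is independent over $\cU$, it lies in $O_{\nabla b}$ for all $b\in D$.

Fix $b\in D$. We check that $O_{\nabla b}$ does not fork over $M$ in $T_0$. By \cite{CK}, it suffices to show that $\{O_{e_i}\mid i<\omega\}$ is consistent for a strict Morley sequence $(e_i)$ of the $\cL_0$-type of $\nabla b$ over $M$. Such a sequence is $\dcl_{\cL_0}$-independent over $M$. Extend the $e_i$ to independent copies of $\dcl_{\cL_0}(M,b,\partial b,\partial^2b,\dots)$. By Fact \ref{fact:generic}(3), the derivations on these copies have a common extension, and the resulting structure embeds into $\cU$ over $M$. So we may assume $e_i=\nabla b_i$, where each $b_i$ realizes $\tp(b/M)$. Then $b_i\in D$, and $u$ lies in every $O_{e_i}$.

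By Remark \ref{rem:enough}(2), $O_{\nabla b}$ lies in an $M$-definable $\cL_0$-type. Let $w$ realize it. As $O_{\nabla b}$ is open, we may add successive positive infinitesimals to the coordinates of $w$, and so assume that $w$ is independent over $\cU$. Extend the derivation by $\partial w=G(w)$. By \eqref{eq:ode}, the tuple $a'=F_0(w)$ satisfies $\nabla a'=F(w)$, so $\varphi(\nabla a',\nabla b)$ holds. All derivatives of $a'$ lie in $\dcl_{\cL_0}(Mw)$, so $\tp(a'/\cU)$ is $M$-definable by Fact \ref{fact:generic}(1). Thus $M$-definable types cover the family, and finitely many suffice by compactness.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main} Let $T$ be one of the theories $(1)$--$(8)$ of the introduction. Then definable measures are uniformly definable in $T^\eq$. For every interpretable set $X$, the spaces $\DM X$ and $\D X$ are strict pro-definable, the conclusion of Theorem \ref{thm:hull} holds, and every interpretable surjection $X\to Y$ induces a surjection $\D X\to\D Y$.
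\end{theorem}

\begin{proof} By Theorems \ref{thm:measures}, \ref{thm:hull}, \ref{thm:distal} and \ref{thm:model}, it suffices to verify one of the following:
\begin{enumerate}[(A)]
\item $T$ is distal, with enough definable types and uniform definability of types;
\item $T$ is NIP, with a uniformly stably embedded model in which all powers of the home sort have finite width.
\end{enumerate}

O-minimal theories satisfy (A) by \cite{CY} and Remark \ref{rem:enough}. O-minimal fields with a generic derivation satisfy (A) by Fact \ref{fact:generic} and Lemma \ref{lem:genomin}.

Presburger arithmetic, $\PCF_d$ and $\RCVF$ are distal \cite{ACGZ}. Consider their models $\Z$, the given finite extension of $\Q_p$, and $\R((t^\R))$. The description of stably embedded pairs in \cite[Section 5]{CY} shows that all types over these models are definable. By the main theorem of \cite{CY}, the models are uniformly stably embedded. By Lemma \ref{lem:genval} the last two admit generic derivations, and by Fact \ref{fact:generic}(1) the expansions remain distal and uniformly stably embedded. In all these cases, (A) follows from Theorem \ref{thm:model}(1).

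The remaining theories are NIP and have models to which Proposition \ref{prop:valued} applies.
\begin{itemize}[leftmargin=*]
\item For $\ACVF$, take a spherically complete model with value group $\R$. By quantifier elimination we may take $\rho=v$ and the $F_j$ to be polynomials.
\item For $\ACVF$ with a generic derivation, expand such a model by Lemma \ref{lem:genval}, and use differential polynomials. A definable subset of $\kk^a\times\Gamma^b$ has open preimage in $\cO^a\times(K^\times)^b$, so it is already definable in $\ACVF$ by Fact \ref{fact:generic}(1).
\item For $\VDF$, take $\kk((t^\R))$, where $\kk$ is differentially closed and the derivation acts on coefficients. Quantifier elimination and NIP hold by \cite{Scanlon,R19}. Again $\rho=v$ and the $F_j$ are differential polynomials.
\item For the Witt vectors, take the standard model. The angular components $\ac_n$, with values in $\cO/p^n\cO\cong\kk^n$, are definable, since the fixed field is $\Q_p$. Field quantifiers are eliminated once these maps are named \cite{BMS}, and the theory is NIP \cite{R17}. Here $\rho=(\ac_n,v)$ and the $F_j$ are difference polynomials.
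\end{itemize}

In each case, the same references show that $\kk$ and $\Gamma$ are stably embedded and orthogonal. Up to constants, $\kk$ is a pure algebraically or differentially closed field, and $\Gamma$ is the pure ordered group $\R$ or $\Z$. So a type on an auxiliary sort is a pair of types of these pure structures, and its definitions are obtained uniformly from theirs.

Types over $\kk$ and over $\Gamma$ are uniformly definable. By Proposition \ref{prop:valued}(1), the model is therefore uniformly stably embedded. Spaces of definable types are strict pro-definable in $\Gamma$, by case (A). They are also strict pro-definable in $\kk$, by Remark \ref{rem:stable}, since $\kk$ is nfcp (see \cite{Marker} for the differential case). By Theorem \ref{thm:model}(3), the auxiliary sorts have finite width. Proposition \ref{prop:valued}(2) now gives (B).
\end{proof}

For measures, Theorem \ref{thm:measures} covers every NIP theory. For types, our characterization requires a uniformly stably embedded model, and we leave the general case open.

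\begin{question*} Is there a combinatorial characterization of strict pro-definability of spaces of definable types which is valid in all NIP theories with uniform separation?
\end{question*}

\end{document}
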